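\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ksp}{K_{\mathrm{SP}}}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}

\begin{document}

\title{From single-bit preprocessing to the optimal one-way key rate of BB84}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The key rate of BB84 with one-way post-processing can be raised by flipping each raw bit with a small probability. It has been an open problem whether processing long blocks raises it further at low noise, as it does near the threshold. We prove that it does not. The single-bit rate is exactly optimal for error rates up to $7.5\%$ in BB84, and up to $8.8\%$ in the six-state protocol. For BB84 at any error rate, block processing gains at most twice what single-bit flips gain over the Shor--Preskill rate. The proof changes the channel at one site at a time, and uses a maximum principle to replace the quantum state of the other sites by a classical variable.
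\end{abstract}

\section{Introduction}

\IEEEPARstart{L}{et} $X$ be a uniform bit, which Alice sends as a basis state of a qubit, and let the qubit suffer the Pauli error $\sigma_x^a\sigma_z^b$ with probability $p_{ab}$, where $a,b\in\{0,1\}$. Bob measures in Alice's basis and obtains $Y=X\oplus a$. His error rate is $\eps=p_{10}+p_{11}$. We assume $0<\eps<1/2$, and write $\eps_1=\eps$, $\eps_0=1-\eps$. Eve holds the environment $E$, whose state given $X=x$ is
\begin{equation}
\begin{split}
\omega_x&=\proj{v_x^0}\oplus\proj{v_x^1},\\
|v_x^a\rangle&=\sqrt{p_{a0}}\,|0\rangle+(-1)^x\sqrt{p_{a1}}\,|1\rangle .
\end{split}
\label{eve}
\end{equation}
Two cases are of special interest. For BB84 \cite{BB84} we take independent errors, $p_{ab}=\eps_a\eps_b$. For the six-state protocol \cite{Bruss} we take $p_{01}=p_{10}=p_{11}=\eps/2$. In both cases every basis used by the protocol gives the same source $(X,Y,E)$.

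The one-way key rate $K$ is the largest number of secret key bits per sifted bit that can be extracted from many independent copies of this source, when public messages go from Alice to Bob only. Devetak and Winter \cite{DW} proved that $K=\lim_{N\to\infty}K_N/N$, where
\begin{equation}
K_N=\max\,\bigl[I(U;Y^N|V)-I(U;E^N|V)\bigr]
\label{DW}
\end{equation}
and the maximum is over classical variables that form a Markov chain $X^N\to U\to V$. We use natural logarithms, and $h$ is the binary entropy.

With $U=X^N$ and $V$ constant one gets the rate $\Ksp=\log 2-H(p)$ of \cite{SP,Lo}. Kraus, Gisin and Renner \cite{KGR,RGK} found that Alice does better if she first flips each bit with probability $\delta$. This gives the rate $\Ksp+G(\delta)$, where
\begin{equation}
\begin{split}
G(\delta)&=I_\delta(X;E)-I_\delta(X;Y)\\
&=\sum_a\eps_a h(\xi_a)-h(\eps+\delta-2\eps\delta)+h(\eps).
\end{split}
\label{G}
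\end{equation}
Here $I_\delta$ refers to an input with $P(X=1)=\delta$, and $\xi_a\in[0,1/2]$ solves $\xi_a(1-\xi_a)=4\delta(1-\delta)p_{a0}p_{a1}/\eps_a^2$. We put $\gamma=\max_{0\le\delta\le1}G(\delta)$.

For a classical eavesdropper the limit over $N$ is unnecessary \cite{CK}. For a quantum one it is needed in general \cite{TBR}. Processing blocks of bits raises the tolerable error rate of BB84 from $12.4\%$ to $12.9\%$ \cite{SRS}, and also helps in the six-state protocol \cite{KR}. Upper bounds on $K$ come from degradable extensions and approximate degradability \cite{SS,SSWR,KFG}. At low noise they place $K$ within $O(\eps^2\log(1/\eps))$ of $\Ksp$ \cite{LLS}. To our knowledge, $K$ has not been determined for either protocol at any $\eps>0$ at which it is positive. Here we determine it on an interval that includes the error rates usually met in practice.

\section{Theorem Statement and Proof}

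The hypothesis involves the Bhattacharyya parameter of the phase error,
\[
B=2\sqrt{p_{00}p_{01}}+2\sqrt{p_{10}p_{11}} .
\]

\begin{theorem}\label{main}
(i) Suppose that
\begin{equation}
h(\eps)+\log(1+B)\le\log 2 .
\label{cond}
\end{equation}
Then $K_N=N(\Ksp+\gamma)$ for every $N\ge1$, and so $K=\Ksp+\gamma$.

(ii) For independent errors and every $0<\eps<1/2$,
\[
\Ksp+\gamma\le K\le \Ksp+2\gamma .
\]
\end{theorem}

\begin{corollary}\label{cor}
For $\eps\le0.075$, the optimal asymptotic rate of BB84 with one-way post-processing is
\begin{multline}
\max_{0\le\delta\le1/2}\Bigl[\log2-h(\eps+\delta-2\eps\delta)-h(\eps)\\
+h\Bigl(\tfrac12+\tfrac12\sqrt{1-16\,\delta(1-\delta)\,\eps(1-\eps)}\Bigr)\Bigr].
\label{rate}
\end{multline}
For $\eps\le0.088$, the optimal rate of the six-state protocol is its single-bit rate $\Ksp+\gamma$.
\end{corollary}

Our plan has a parallel in the work of Zuk, Domany, Kanter and Aizenman on hidden Markov processes \cite{ZDKA}. They give each site a noise parameter of its own, and use the fact that a known state blocks dependence to show that a short system already has the expansion coefficients of the infinite one. We give each site a channel of its own, Bob's or Eve's, and switch one site at a time. Given $X_j$, the output of site $j$ is cut off from the other sites, which then act only as side information.

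For a classical Eve this reduces to the telescoping argument of \cite{CK}. In our case the side information is quantum, and we cannot condition on its value (see \cite{HR} for this obstacle). Most of the proof consists of making it classical.

For a distribution $\mu$ of $X^N$, define
\[
\Delta(\mu)=I(X^N;Y^N)-I(X^N;E^N).
\]
We will bound $\Delta$ from below and from above.

\begin{lemma}\label{block}
Let $R_j=(E_1,\dots,E_{j-1},Y_{j+1},\dots,Y_N)$. Then
\[
\Delta(\mu)=\sum_{j=1}^N\bigl[I(X_j;Y_j|R_j)-I(X_j;E_j|R_j)\bigr].
\]
\end{lemma}

\begin{IEEEproof}
Put $\Theta_j=I(X^N;E_1\cdots E_jY_{j+1}\cdots Y_N)$, so that $\Delta=\Theta_0-\Theta_N$. By the chain rule,
\[
\Theta_{j-1}-\Theta_j=I(X^N;Y_j|R_j)-I(X^N;E_j|R_j).
\]
Given $X_j$, each of $Y_j$ and $E_j$ is independent of $R_j$ and the other inputs. So $X^N$ can be replaced by $X_j$ in both terms.
\end{IEEEproof}

Consider now a single bit with arbitrary finite-dimensional side information $R$. The joint state is $\sum_x\proj{x}\otimes\rho_x$, with $\tr(\rho_0+\rho_1)=1$. In the next two lemmas $\rho_0$ and $\rho_1$ are positive definite. Write $S(A)=-\tr A\log A$ for any $A\ge0$. For $c_0,c_1>0$, and unit vectors with $|\langle u_0|u_1\rangle|^2=s$, define
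\begin{multline*}
J(c_0,c_1,s)=S(c_0\rho_0)+S(c_1\rho_1)\\
-S\bigl(c_0\rho_0\otimes\proj{u_0}+c_1\rho_1\otimes\proj{u_1}\bigr).
\end{multline*}
This is the unnormalized entropy of the bit given $R$ and a pure-state observation. It is continuous, and homogeneous of degree one in $(c_0,c_1)$. Put $F(t,s)=J(e^{t/2},e^{-t/2},s)$. Let $J^{\circ}$ and $F^{\circ}$ be the functions obtained when $\rho_0$ and $\rho_1$ are both replaced by the number $1$. Finally, let
\[
\mathcal L=\partial_t^2+s(1-s)\,\partial_s^2-\tfrac14 .
\]

\begin{lemma}\label{pde}
The functions $F$ and $F^\circ$ vanish at $s=0$ and are nondecreasing in $s$. For $0<s<1$ they are smooth, and
\[
\mathcal LF\le0,\qquad \mathcal LF^\circ=0 .
\]
\end{lemma}

\begin{IEEEproof}
Let $w=sc_0c_1$. The operator in the last term of $J$ has the same nonzero eigenvalues as the Gram matrix
\[
\Gamma=\begin{pmatrix}c_0\rho_0&\sqrt w\,\rho_0^{1/2}\rho_1^{1/2}\\[2pt]
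\sqrt w\,\rho_1^{1/2}\rho_0^{1/2}&c_1\rho_1\end{pmatrix}.
\]
For $r>0$ put $\alpha=c_0+r\rho_0^{-1}$ and $\beta=c_1+r\rho_1^{-1}$. Then
\[
\det(r+\Gamma)=\det\rho_0\,\det\rho_1\,\det(\beta\alpha-w).
\]
Apply the identity
\[
z-z\log z=\int_0^\infty\Bigl[\log\Bigl(1+\frac zr\Bigr)-\frac z{1+r}\Bigr]dr
\]
to the eigenvalues of $c_0\rho_0$, $c_1\rho_1$ and $\Gamma$. The linear terms cancel, and we get $J=\int_0^\infty L\,dr$ with
\begin{equation}
\begin{split}
L&=\log\det(\beta\alpha)-\log\det(\beta\alpha-w)\\
&=-\log\det(1-w\,\alpha^{-1}\beta^{-1}).
\end{split}
\label{L}
\end{equation}
The eigenvalues of $w\alpha^{-1}\beta^{-1}$ lie in $[0,s]$ and are proportional to $s$. This proves the first claim. On compact subsets of $\{c_0,c_1>0,\ 0<w<c_0c_1\}$, each derivative of $L$ is $O((1+r)^{-2})$, so we may differentiate under the integral.

Treat $c_0,c_1,w$ as independent variables, and let $M=(\beta\alpha-w)^{-1}$. The first line of (\ref{L}) gives
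\[
\partial_w^2L=\tr M^2,\qquad
\partial_{c_0}\partial_{c_1}L=\tr(M\alpha M\beta)-\tr M .
\]
Since $M^\dagger=(\alpha\beta-w)^{-1}$, we have $\alpha M=M^\dagger\alpha$ and $M^\dagger\alpha\beta=1+wM^\dagger$. Hence $M\alpha M\beta=M+wMM^\dagger$. The number $\tr M^2$ is real, and by Cauchy--Schwarz
\begin{equation}
\partial_{c_0}\partial_{c_1}L-w\,\partial_w^2L=w\,(\tr MM^\dagger-\tr M^2)\ge0 .
\label{CS}
\end{equation}
In the scalar case this is an equality.

By homogeneity, $J=\sqrt{c_0c_1}\,F(t,s)$ with $t=\log(c_0/c_1)$. The operators $c_0\partial_{c_0}$ and $c_1\partial_{c_1}$ act on $F$ as $\frac12\pm\partial_t-s\partial_s$, and their product is $\frac14+s^2\partial_s^2-\partial_t^2$. The operator $c_0c_1w\,\partial_w^2$ acts as $s\,\partial_s^2$. Thus (\ref{CS}), integrated over $r$, reads $\mathcal LF\le0$, with equality for $F^\circ$.
\end{IEEEproof}

We next replace $R$ by a classical variable $q$, which plays the role of the posterior probability of $X=1$. We use Frenkel's formula \cite{Frenkel} (see also \cite{HT}): for positive semidefinite $A$ and $A'$,
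\begin{multline}
\tr A(\log A-\log A')=\tr(A-A')\\
+\int_{-\infty}^{\infty}\frac{\tr\bigl((1-\tau)A+\tau A'\bigr)_-}{|\tau|(\tau-1)^2}\,d\tau .
\label{frenkel}
\end{multline}
Here $(\cdot)_\pm$ are the positive and negative parts, both nonnegative.

\begin{lemma}\label{classical}
There is a probability measure $\pi$ on $[0,1]$ such that, for all $c_0,c_1>0$ and $0\le s\le1$,
\begin{equation}
J(c_0,c_1,s)\ge\int J^\circ\bigl(c_0(1-q),c_1q,s\bigr)\,\pi(dq),
\label{replace}
\end{equation}
with equality at $s=1$. (The integrand is $0$ at $q=0$ and $q=1$.)
\end{lemma}

\begin{IEEEproof}
The function $k(v)=\tr\bigl(\rho_1-v(\rho_0+\rho_1)\bigr)_+$ is convex. It equals $\tr\rho_1-v$ for $v\le0$, and $0$ for $v\ge1$. Hence $k(v)=\int(q-v)_+\,\pi(dq)$, where $\pi=k''$ is a probability measure on $[0,1]$ with mean $\tr\rho_1$. Subtracting the trace gives the same identity for the negative part. By scaling, change of sign and continuity,
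\begin{equation}
\tr(y\rho_0+z\rho_1)_\pm=\int\bigl(y(1-q)+zq\bigr)_\pm\,\pi(dq)
\label{pencil}
\end{equation}
for all real $y,z$. With $A'=c_0\rho_0+c_1\rho_1$ we have
\[
J(c_0,c_1,1)=-\sum_x\tr\bigl[c_x\rho_x\bigl(\log(c_x\rho_x)-\log A'\bigr)\bigr].
\]
Insert (\ref{frenkel}), use (\ref{pencil}), exchange the integrals, and apply (\ref{frenkel}) again to scalars. This gives equality in (\ref{replace}) at $s=1$.

For other $s$ it is enough, by homogeneity, to prove $F\ge\tilde F$, where
\[
\tilde F(t,s)=\int\sqrt{q(1-q)}\;F^\circ\Bigl(t+\log\frac{1-q}{q},\,s\Bigr)\,\pi(dq).
\]
By (\ref{L}), $F^\circ=-\int_0^\infty\log(1-s\,a_+a_-)\,dr$, with $a_\pm=e^{\pm t/2}/(r+e^{\pm t/2})$. We have $\partial_ta_\pm=\pm a_\pm(1-a_\pm)/2$ and
\[
\int_0^\infty a_+a_-\,dr=\frac{t}{2\sinh(t/2)}\le1 .
\]
So the derivatives of $F^\circ$ are bounded, uniformly in $t$, when $s$ stays away from $1$. Differentiating under the integral gives $\mathcal L\tilde F=0$.

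Also $0\le F^\circ(t,s)\le F^\circ(t,1)=2\cosh(t/2)\,h(1/(1+e^t))$. The last function is bounded and tends to $0$ as $|t|\to\infty$. By dominated convergence, $\tilde F$ is continuous on $\mathbb R\times[0,1]$ and tends to $0$ as $|t|\to\infty$, uniformly in $s$.

The difference $\Phi=F-\tilde F$ vanishes at $s=0$ and at $s=1$, and $\Phi\ge-\tilde F$. If $\Phi$ were negative somewhere, it would therefore attain a negative minimum at a point with $0<s<1$. At that point $\partial_t^2\Phi\ge0$ and $\partial_s^2\Phi\ge0$, so $\mathcal L\Phi>0$. This contradicts Lemma \ref{pde}.
\end{IEEEproof}

Lemma \ref{classical} controls the terms in Lemma \ref{block}. Part (b) below is an instance of the duality between binary symmetric and pure-state channels \cite{Renes}, which we verify directly.

\begin{lemma}\label{onesite}
For any joint state of a bit $X$ and a finite-dimensional system $R$:

(a) $I(X;E|R)-I(X;Y|R)\le\gamma$.

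(b) For independent errors,
\[
I(X;Y|R)-I(X;E|R)\le\Ksp+\gamma .
\]
\end{lemma}

\begin{IEEEproof}
(a) By continuity we may take $\rho_0,\rho_1$ positive definite. With $s_a=(p_{a0}-p_{a1})^2/\eps_a^2$,
\begin{align*}
H(X|YR)&=J(\eps_0,\eps_1,1)+J(\eps_1,\eps_0,1),\\
H(X|ER)&=\eps_0J(1,1,s_0)+\eps_1J(1,1,s_1).
\end{align*}
The quantity to be bounded is $H(X|YR)-H(X|ER)$. With the scalars $1-q$ and $q$ in place of $\rho_0$ and $\rho_1$, it equals $G(q)$. Lemma \ref{classical} holds with equality for the first line and gives a lower bound for the second. So the difference is at most $\int G(q)\,\pi(dq)\le\gamma$.

(b) Now $\omega_x$ is the product of a fixed state, which we drop, and the pure state $|u_x\rangle=\sqrt{\eps_0}|0\rangle+(-1)^x\sqrt{\eps_1}|1\rangle$. Choose purifications $\phi_0,\phi_1$ of $\rho_0,\rho_1$ on $RR'$ that have orthogonal supports in $R'$. Put
\[
\psi_z=\frac{\phi_0+(-1)^z\phi_1}{\sqrt2},\qquad \rho_z'=\tr_R\proj{\psi_z}.
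\]
The operators $\rho'_0,\rho'_1$ describe a bit $Z$ with side information $R'$, and a unitary on $R'$ exchanges them. Let $Y'$ and $E'$ be the outputs of Bob's and Eve's channels on input $Z$.

The vector $\sum_xu_x\otimes\phi_x$ has the state of $ER$ as one marginal and $2(\eps_0\rho_0'+\eps_1\rho_1')$ as the other. Therefore $S(Y'R')=S(ER)+\log2$. Next, with $|\hat x\rangle=\sum_z(-1)^{xz}|z\rangle/\sqrt2$,
\[
\sum_z|z\rangle\otimes u_z\otimes\psi_z=\sum_{b,x}\sqrt{\eps_b}\,|\widehat{x\oplus b}\rangle\otimes|b\rangle\otimes\phi_x .
\]
The left side shows that the marginal on the second factor and $R'$ is the state of $E'R'$. The right side shows that the complementary marginal is the state of $YR$, up to a change of basis. Therefore $S(E'R')=S(YR)$. Combining the two identities,
\begin{multline*}
I(X;Y|R)-I(X;E|R)=S(YR)-S(ER)-h(\eps)\\
=I(Z;E'|R')-I(Z;Y'|R')+\log2-2h(\eps).
\end{multline*}
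By (a), this is at most $\gamma+\Ksp$.
\end{IEEEproof}

The term $\gamma$ in (b) cannot be removed for general $R$, since it is attained by a pair of pure states. To remove it from the upper bound on $\Delta$, we pass to a classical channel before switching any sites. Put
\[
\kappa=2e^{-h(\eps)}-1\in(0,1),\qquad \theta=1-2\eps .
\]
Condition (\ref{cond}) says that $B\le\kappa$. Let $d(v)=\log2-h((1-v)/2)$, so that $d(\theta)=\log(1+\kappa)$.

\begin{lemma}\label{scalar}
For $|m|\le1$ and $|u|<1$,
\begin{multline*}
(1+m)\log(1+u)+(1-m)\log(1-u)\\
-\log(1+u^2/\kappa)\le d(\theta m).
\end{multline*}
\end{lemma}

\begin{IEEEproof}
By symmetry let $m\ge0$. The $u$-derivative of the left side has the sign of $mu^2-(1+\kappa)u+m\kappa$. So its maximum $\psi(m)$ is attained at the unique $u\in[0,\kappa]$ with
\[
m=\frac{(1+\kappa)u}{\kappa+u^2}.
\]
This $u$ increases from $0$ to $\kappa$ as $m$ goes from $0$ to $1$. Hence $\psi(0)=0$, $\psi(1)=\log(1+\kappa)$ and $\psi'(m)=\log\frac{1+u}{1-u}$. With $v=u^2$,
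\[
\psi''(m)=\frac{2(\kappa+v)^2}{(1+\kappa)(1-v)(\kappa-v)} .
\]
Let $f(m)=d(\theta m)-\psi(m)$. Then $f(0)=f'(0)=f(1)=0$. The second derivative of $d(\theta m)$ is $\theta^2/(1-\theta^2m^2)$, so $f''$ has the sign of
\begin{multline*}
\theta^2(1+\kappa)(1-v)(\kappa-v)-2(\kappa+v)^2(1-\theta^2m^2)\\
=(\kappa+v)\bigl[\theta^2(1+\kappa)(1+v)-2(\kappa+v)\bigr].
\end{multline*}
The bracket decreases in $v$, because $\theta^2(1+\kappa)<2$. Thus there is an $m_0\in[0,1]$ such that $f$ is convex on $[0,m_0]$ and concave on $[m_0,1]$. On the first interval $f\ge0$, since $f(0)=f'(0)=0$. On the second $f\ge0$, since this holds at both ends.
\end{IEEEproof}

Let $T$ be the channel on $\{0,1\}^N$ that flips each bit independently with probability $(1-\sqrt\kappa)/2$. It acts on functions by $Tg(x)=\sum_{x'}T(x,x')g(x')$, and multiplies the character $\chi_A(x)=\prod_{j\in A}(-1)^{x_j}$ by $\kappa^{|A|/2}$. Write $\langle g\rangle$ for the uniform average of $g$. For a random bit string $Z$, write $\mathcal D(Z)$ for the relative entropy of its law from the uniform one.

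The next lemma resembles hypercontractive inequalities, and we prove it through a relative entropy formulation, in the spirit of \cite{Nair}.

\begin{lemma}\label{tensor}
For every $N$, every $\mu$ and every $g>0$,
\begin{equation}
2\,\E\log Tg(X^N)-\log\langle g^2\rangle\le\mathcal D(Y^N).
\label{hyper}
\end{equation}
\end{lemma}

\begin{IEEEproof}
For $N=1$, scale $g$ so that $Tg(x)=1+(-1)^xu$. Then $\langle g^2\rangle=1+u^2/\kappa$, and (\ref{hyper}) is Lemma \ref{scalar} with $m=\E(-1)^X$.

Let $Z$ be any bit jointly distributed with $X$. The Gibbs variational principle gives
\[
\E\log g(Z)\le\E\log Tg(X)+\E D\bigl(P_{Z|X}\|T(X,\cdot)\bigr)
\]
and $\mathcal D(Z)=\sup_g[2\,\E\log g(Z)-\log\langle g^2\rangle]$. So the case $N=1$ implies
\begin{equation}
\mathcal D(Z)-\mathcal D(Y)\le2\,\E D\bigl(P_{Z|X}\|T(X,\cdot)\bigr).
\label{coupling}
\end{equation}

For general $N$, given $X^N=x$, draw $Z^N$ from the distribution $T(x,z)g(z)/Tg(x)$, independently of $Y^N$. Let $\mathcal C=\E D(P_{Z^N|X^N}\|T(X^N,\cdot))$. Then $\E\log Tg(X^N)=\E\log g(Z^N)-\mathcal C$, so the left side of (\ref{hyper}) is at most $\mathcal D(Z^N)-2\,\mathcal C$.

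Now switch from $Z$ to $Y$ one site at a time. The side information $R_j=(Y_1,\dots,Y_{j-1},Z_{j+1},\dots,Z_N)$ is classical, so we may apply (\ref{coupling}) given each of its values:
\begin{align*}
\mathcal D(Z^N)-\mathcal D(Y^N)&=\sum_j\bigl[H(Y_j|R_j)-H(Z_j|R_j)\bigr]\\
&\le2\sum_j\E D\bigl(P_{Z_j|X_jR_j}\|T(X_j,\cdot)\bigr).
\end{align*}
By convexity, conditioning on all of $X^N$ can only increase each term. Once this is done, $Y_1,\dots,Y_{j-1}$ can be dropped from the conditioning. By the chain rule the resulting terms add up to $\mathcal C$. Hence $\mathcal D(Z^N)-2\,\mathcal C\le\mathcal D(Y^N)$.
\end{IEEEproof}

Let $\sigma=(\omega_0+\omega_1)/2$, which is diagonal with entries $p_{ab}$, and let $\Sigma=\sigma^{\otimes N}$. For a string $x$ let $\omega_x=\bigotimes_j\omega_{x_j}$, and put $\omega_\mu=\sum_x\mu(x)\omega_x$. We show that a nonuniform input is more visible to Bob than to Eve. Classical comparisons of this kind appear in \cite{Sam}. The inner product in the proof is the one for which quantum $\chi^2$ contraction tensorizes \cite{CaoLu}.

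\begin{lemma}\label{visible}
If $B\le\kappa$, then $D(\omega_\mu\|\Sigma)\le\mathcal D(Y^N)$ for every $N$ and $\mu$.
\end{lemma}

\begin{IEEEproof}
Let $C$ exchange $|0\rangle$ and $|1\rangle$ in each block of (\ref{eve}). For one site, $\omega_x=\sigma^{1/2}(1+(-1)^xC)\sigma^{1/2}$. For $A\subseteq\{1,\dots,N\}$, let $C_A$ act as $C$ on the sites of $A$ and as the identity elsewhere. On Hermitian operators define the positive semidefinite form
\[
(O,O')=\tr\bigl(\Sigma^{1/2}O\,\Sigma^{1/2}O'\bigr).
\]
Since $\tr\sigma C=0$ and $\tr(\sigma^{1/2}C\sigma^{1/2}C)=B$, the operators $C_A$ are orthogonal, and $(C_A,C_A)=B^{|A|}\le\kappa^{|A|}$.

Take any $O>0$, and define
\[
g=\sum_A\kappa^{-|A|/2}\,(C_A,O)\,\chi_A .
\]
Then $Tg(x)=\sum_A(C_A,O)\chi_A(x)=\tr\omega_xO$. Bessel's inequality gives $\langle g^2\rangle\le(O,O)$, and the arithmetic--geometric mean inequality in the eigenbasis of $\Sigma$ gives $(O,O)\le\tr\Sigma O^2$. By Jensen's inequality,
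\[
\tr\omega_x\log O\le\log\tr\omega_xO\le\log T|g|(x).
\]
Apply Lemma \ref{tensor} to $|g|+\nu$ and let $\nu\downarrow0$. We obtain
\[
2\tr\omega_\mu\log O-\log\tr\Sigma O^2\le\mathcal D(Y^N).
\]

Consider a projective measurement $\{\Pi_i\}$, with outcome distributions $P$ under $\omega_\mu$ and $Q$ under $\Sigma$. The supremum of the left side over $O=\sum_io_i\Pi_i$ with $o_i>0$ is $D(P\|Q)$. So $D(P\|Q)\le\mathcal D(Y^N)$ for every such measurement.

The same argument for $\mu^{\otimes k}$ on $Nk$ sites gives the bound $k\,\mathcal D(Y^N)$ for measurements on $k$ copies. By the theorem of Hiai and Petz \cite{HP}, the supremum of $D(P\|Q)/k$ over these measurements tends to $D(\omega_\mu\|\Sigma)$ as $k\to\infty$.
\end{IEEEproof}

It remains to combine the two bounds on $\Delta$.

\begin{IEEEproof}[Proof of Theorem \ref{main}]
Independent flips with the best $\delta$ give $K_N\ge N(\Ksp+\gamma)$. For the converse take any $U,V$ in (\ref{DW}), and let $\mu_U$ and $\mu_V$ be the conditional laws of $X^N$. The Markov property gives
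\[
I(U;Y^N|V)=I(X^N;Y^N|V)-I(X^N;Y^N|U),
\]
and likewise for $E^N$. The objective in (\ref{DW}) thus equals $\E\Delta(\mu_V)-\E\Delta(\mu_U)$, and
\begin{equation}
K_N\le\max_\mu\Delta(\mu)-\min_\mu\Delta(\mu).
\label{osc}
\end{equation}
Lemmas \ref{block} and \ref{onesite}(a) give $\Delta(\mu)\ge-N\gamma$ for every $\mu$. For independent errors, Lemmas \ref{block} and \ref{onesite}(b) give $\Delta(\mu)\le N(\Ksp+\gamma)$. This proves (ii).

For a single site, $D(\omega_x\|\sigma)=H(p)-h(\eps)$ for both values of $x$. Therefore
\begin{align*}
I(X^N;E^N)&=N\bigl(H(p)-h(\eps)\bigr)-D(\omega_\mu\|\Sigma),\\
I(X^N;Y^N)&=N\bigl(\log2-h(\eps)\bigr)-\mathcal D(Y^N).
\end{align*}
Under (\ref{cond}), Lemma \ref{visible} now gives $\Delta(\mu)\le N\Ksp$. With (\ref{osc}) this proves (i).
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary \ref{cor}]
For BB84, $B=2\sqrt{\eps(1-\eps)}$. For the six-state protocol, $B=\eps+\sqrt{\eps(2-3\eps)}$. In both cases the left side of (\ref{cond}) increases with $\eps$ on the stated interval. At the endpoints $\eps=0.075$ and $\eps=0.088$ it is below $0.690$, while $\log2>0.693$.

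A secure protocol must withstand the attack in which Eve applies the Pauli channel of Section I to each qubit and keeps the environment. By Theorem \ref{main}, its rate is at most $\Ksp+\gamma$. For BB84 this is (\ref{rate}). Conversely, single-bit preprocessing is known to achieve these rates against general attacks \cite{KGR,RGK} (see also \cite{Woodhead} for the closed form).
\end{IEEEproof}

\section{Conclusion}

Under (\ref{cond}), the increments $K_N-K_{N-1}$ equal their limit already at $N=1$, and the one-way key rate is a maximum over one real parameter. Our bounds on $\Delta$ hold for every input distribution. So the same formula gives the private capacity of the wiretap channel with classical input $X$ and outputs $Y$ and $E$.

For BB84 the gain $\gamma$ is positive, but very small at low noise. Indeed, for small $\eps$ we have $G(\delta)<0$ when $\eps^2\le\delta\le1/2$. For $\delta<\eps^2$, with $\xi=\xi_0=\xi_1$,
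\[
G(\delta)=\xi\Bigl[\log\frac1\xi-(1+o(1))\frac{\log(1/\eps)}{4\eps}\Bigr].
\]
This is the type of logarithmic singularity used in \cite{LW}. It follows that $K-\Ksp=\eps^{(1+o(1))/(4\eps)}$. The Shor--Preskill rate is thus optimal to every order in $\eps$, although it is not exactly optimal for any $\eps>0$.

We have not found the largest interval on which the single-bit formula holds. By \cite{SRS} it fails for BB84 near $12.4\%$, and above $7.5\%$ we rely on Theorem \ref{main}(ii). At $\eps=0.1$, for example, that bound places $K$ between about $0.075$ and $0.088$ bits. Our argument also uses the fact that Alice's data are classical. It does not determine the private capacity of a Pauli channel when entangled inputs are allowed.

\end{document}
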